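\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{{\mathbb S}^{N-1}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\numberwithin{equation}{section}

\title{A short proof of asymptotic foliated Schwarz symmetry\\ for parabolic equations in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
F\"oldes, Salda\~na, and Weth proved that, under stability assumptions at infinity, bounded and uniformly decaying solutions of nonautonomous semilinear heat equations in $\R^N$ or outside a ball are asymptotically foliated Schwarz symmetric if the initial profile satisfies one reflection inequality. We give a short proof of their theorems under the original hypotheses. A single comparison with a global sign-changing subsolution replaces the Harnack estimates, and the common axis is obtained from a first moment.
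\end{abstract}

\section{Introduction}

Let $N\geq 2$, and let $\Sigma$ be either the exterior domain $\{|x|>R\}$ with $R>0$, or $\R^N$, in which case we put $R=0$. This paper concerns the large-time shape of bounded solutions, of arbitrary sign, to
\begin{equation}\label{model}
\begin{aligned}
u_t-\Delta u&=f(t,|x|,u)&&\quad\text{in }\Sigma\times(0,\infty),\\
u&=0&&\quad\text{on }\partial\Sigma\times(0,\infty),\\
u(\cdot,0)&=u_0&&\quad\text{in }\Sigma.
\end{aligned}
\end{equation}
Solutions are always taken in $C^{2,1}(\Sigma\times(0,\infty))\cap C(\overline\Sigma\times[0,\infty))$. We write $C_0(\overline\Sigma)$ for the continuous functions that vanish on $\partial\Sigma$ and at infinity, and $\|\cdot\|$ for the supremum norm. The limit profiles of $u$ form the set
\[
\omega(u):=\{z\in C_0(\overline\Sigma)\::\:u(\cdot,t_n)\to z\text{ pointwise for some }t_n\to\infty\}.
\]

A function $z$ is \emph{foliated Schwarz symmetric} with respect to $p\in\S$ if it depends only on $|x|$ and on the angle between $x$ and $p$, and is nonincreasing in this angle. Equivalently,
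\begin{equation}\label{fss}
z(x)\geq z(y)\qquad\text{whenever }|x|=|y|\text{ and }x\cdot p\geq y\cdot p.
\end{equation}
The symmetry is \emph{strict} if $z(x)>z(y)$ when, in addition, $x\cdot p>y\cdot p$. We call $u$ \emph{asymptotically foliated Schwarz symmetric} if one vector $p$ serves for all $z\in\omega(u)$.

Apart from small additions to the conclusions, all theorems in this introduction are due to F\"oldes, Salda\~na, and Weth \cite[Theorems 1.1, 1.2, 1.3, 1.5, and 1.8]{FSW}. Our contribution is their proof. Two model problems show what is at stake. In both, $\nu>1$, and $a,b$ are bounded continuous functions on $[0,\infty)$ with $\inf b>0$. The first problem is of H\'enon type.

\begin{theo}\label{thm:henon}
Let $0\leq\alpha<\beta$, and let $u$ be a bounded solution of \eqref{model} with
$f(t,r,u)=a(t)r^\alpha|u|^{\nu-1}u-b(t)r^\beta u$.
If $u_0(x_1,x')\geq u_0(-x_1,x')$ for $x_1>0$, with strict inequality somewhere, then $u$ is asymptotically foliated Schwarz symmetric.
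\end{theo}

The second problem is invariant under translations.

\begin{theo}\label{thm:transl}
Let $\Sigma=\R^N$, and let $u$ be a bounded solution of \eqref{model} with $f(t,r,u)=a(t)|u|^{\nu-1}u-b(t)u$ such that $\sup_{t>0}|u(x,t)|\to0$ as $|x|\to\infty$. Suppose that
\[
\{u_0>0\}\subset\{x_1>1+|x'|\},\qquad\{u_0<0\}\subset\{x_1<-1-|x'|\},\qquad 0\notin\omega(u).
\]
Then all $z\in\omega(u)$ are radial about one point $q$ with $|q_1|\geq1$. They are all positive if $q_1>0$, and all negative if $q_1<0$.
\end{theo}

\subsection*{Main results}

Pol\'a\v cik \cite{P05,P07} proved asymptotic radial symmetry of positive solutions by moving planes. Without positivity, or without monotonicity of $f$ in $|x|$, one rotates the planes instead. This was done for elliptic problems in \cite{PW}, for parabolic problems in balls and annuli in \cite{SW}, and for \eqref{model} in \cite{FSW}.

For $e\in\S$ and a function $z$ on $\overline\Sigma$, put
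\[
\Sigma(e):=\{x\in\Sigma\::\:x\cdot e>0\},\qquad\sigma_ex:=x-2(x\cdot e)e,\qquad z_e:=z-z\circ\sigma_e .
\]
Inequalities for $z_e$ always refer to $\Sigma(e)$. The hypotheses on the solution are the following.
\begin{itemize}
\item[$(U_0)$] $u_0\in C_0(\overline\Sigma)$, and there is $e_0\in\S$ with $(u_0)_{e_0}\geq0$ and $(u_0)_{e_0}\not\equiv0$.
\item[$(U_1)$] $\sup_{t>0}|u(x,t)|\to0$ as $|x|\to\infty$.\footnote{In \cite{FSW} the decay condition is printed without the absolute value. It is used there in this two-sided form, for instance to obtain compactness in $C_0(\overline\Sigma)$.}
\item[$(U_2)$] $M_1:=\sup|u|<\infty$.
\end{itemize}
The nonlinearity $f:[0,\infty)\times[R,\infty)\times\R\to\R$ is continuous and satisfies
\begin{itemize}
\item[$(f_0)$] $f(t,r,0)$ is bounded when $r$ is bounded, uniformly in $t$.
\end{itemize}
As in \cite{FSW}, there are two sets of further hypotheses on $f$.

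\subsubsection*{Strong stability outside compact sets}

Write $\lambda_1$ for the first Dirichlet eigenvalue of $-\Delta$ in the unit ball.
\begin{itemize}
\item[$(f_1)'$] For bounded $r$ and $u$, the function $f$ is Lipschitz in $u$, uniformly in $(t,r)$.
\item[$(f_2)'$] For $M=M_1$, there are $\rho>R$, $\eps>0$, and an interval $J\subset(R,\rho)$ such that
\[
\sup_{r>\rho,\ |u|\leq\eps}f_u(t,r,u)<-\sup_{r\in J,\ |u|\leq M}|f_u(t,r,u)|-\frac{4\lambda_1}{|J|^2}\qquad\text{for every }t>0 .
\]
\end{itemize}
The suprema run over the points where $f_u$ exists, and they may depend on $t$.

\begin{theo}\label{thm:strong}
Assume $(f_0)$, $(f_1)'$, $(f_2)'$, and let $u$ be a solution of \eqref{model} with $(U_0)$--$(U_2)$. Then $u$ is asymptotically foliated Schwarz symmetric. More precisely, there is $p\in\S$ such that each $z\in\omega(u)$ is either radial or strictly foliated Schwarz symmetric with respect to $p$.
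\end{theo}

\subsubsection*{Weak stability outside compact sets}

The second set of hypotheses asks for more regularity and less stability.
\begin{itemize}
\item[$(f_1)$] $f$ satisfies $(f_1)'$, is $C^1$ in $u$, and $\displaystyle\lim_{u\to v}\ \sup_{t>0,\ r\geq R}|f_u(t,r,u)-f_u(t,r,v)|=0$ for each $v\in\R$.
\item[$(f_2)$] There are $\rho,\eps,\gamma_0>0$ such that $f_u(t,r,u)<-\gamma_0$ for $t\geq0$, $r>\rho$, and $|u|<\eps$.
\end{itemize}

\begin{theo}\label{thm:weak}
Assume $(f_0)$, $(f_1)$, $(f_2)$, and let $u$ be a solution of \eqref{model} with $(U_0)$--$(U_2)$. Then either $z\equiv z\circ\sigma_{e_0}$ for some $z\in\omega(u)$, or there is $p\in\S$ such that every $z\in\omega(u)$ is strictly foliated Schwarz symmetric with respect to $p$.
\end{theo}

The alternative can be sharpened if $(U_0)$ is replaced by
\begin{itemize}
\item[$(U_0)'$] $u_0\in C_0(\overline\Sigma)$, and $(u_0)_e\geq0$ for all $e$ in a nonempty open set $U\subset\S$.
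\end{itemize}

\begin{theo}\label{thm:open}
Assume $(f_0)$, $(f_1)$, $(f_2)$, and let $u$ be a solution of \eqref{model} with $(U_0)'$, $(U_1)$, $(U_2)$. Then either some $z\in\omega(u)$ is radial, or there is $p\in\S$, with $p\cdot e>0$ for all $e\in U$, such that every $z\in\omega(u)$ is strictly foliated Schwarz symmetric with respect to $p$.
\end{theo}

\subsubsection*{On the method of proof}

The main difficulty is to show that an asymptotic reflection inequality survives a small rotation of the hyperplane. In \cite{FSW}, which contains the only earlier proof known to us, the linearized equation is first transformed near the boundary. The positive and negative parts of its solution are then estimated separately, up to a first vanishing time, by means of Pol\'a\v cik's Harnack inequality for sign-changing solutions. This is carried out once for each set of hypotheses. The axis is finally recovered from two-dimensional sections by a criterion from \cite{SW}.

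We use instead one subsolution in the \emph{whole} half domain, of the form
\[
\exp\Big(-\int_\tau^t\gamma\Big)\,(A\psi-h).
\]
Here $\psi\geq0$ is a subsolution and $h$ is a superharmonic function with $1\leq h\leq2$. The function $A\psi-h$ is uniformly negative near the boundary and near infinity. A positive function therefore lies above a small multiple of it with room to spare, and this persists under small rotations. The weak maximum principle does the rest. The two sets of hypotheses differ only in the choice of $\psi$. The axis is then found by a connectedness argument on a hemisphere.

Several ingredients are borrowed. The scheme of starting, perturbing, and identifying the symmetry is that of \cite{SW,FSW}. Pol\'a\v cik \cite[Lemma 3.8]{P05} built a subsolution, on a bounded domain, by subtracting a constant from the reflected difference for a nearby hyperplane and multiplying by an exponential. This was adapted in \cite[Lemma 3.6]{FSW}, and a nonlocal version appears in \cite{CWNH}. Our $\psi$ under weak stability comes from there, and our $\psi$ under strong stability is a variant of the eigenfunction in \cite[Lemma 2.2]{FSW}. The function $h$ is the usual device behind the maximum principle in sets of small measure \cite{BN,BNV}. Describing foliated Schwarz symmetry by reflection inequalities goes back to Brock \cite{B}, and testing such inequalities against a monotone weight is common in the theory of polarization. None of the results of these papers is used below.

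\subsubsection*{Organization of the paper}

Section~\ref{sec:aux} contains the linearization, standard facts on linear equations, and a geometric lemma. In Section~\ref{sec:sym} we construct the subsolution and prove Theorems~\ref{thm:strong}--\ref{thm:open}. The model problems are treated in Section~\ref{sec:ex}.

\section{Auxiliary lemmas}\label{sec:aux}

In Sections~\ref{sec:aux} and~\ref{sec:sym} we assume $(U_1)$, $(U_2)$, $(f_0)$, and either $(f_1)'$, $(f_2)'$ (the \emph{strong case}) or $(f_1)$, $(f_2)$ (the \emph{weak case}). Differential inequalities are meant in the sense of distributions, and $\chi_E$ is the indicator function of $E$. We set
\[
\cM:=\{e\in\S\::\:z_e\geq0\text{ for all }z\in\omega(u)\},\qquad\cO:=\text{the interior of $\cM$ in }\S .
\]
The set $\cM$ is closed, because the elements of $\omega(u)$ are continuous.

\subsection{Linearization}

Fix $e\in\S$. To work in a fixed domain, we rotate the solution rather than the hyperplane. For an orthogonal matrix $Q$, let
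\[
w^Q(x,t):=u(Qx,t)-u(Q\sigma_ex,t),\qquad x\in\overline{\Sigma(e)},\ t\geq0 .
\]
As $Q$ ranges over a neighborhood of the identity, $Qe$ ranges over a neighborhood of $e$. Since $Q\sigma_e=\sigma_{Qe}Q$,
\begin{equation}\label{limit}
u(\cdot,t_n)\to z\qquad\text{implies}\qquad w^Q(\cdot,t_n)\to z_{Qe}\circ Q .
\end{equation}
By $(U_1)$, we may replace $\rho$ by a larger number so that $\rho>R$ and $|u(x,t)|<\eps$ for $|x|\geq\rho$. Put $D:=\{x\in\Sigma(e):|x|<\rho\}$. We have
\begin{equation}\label{lin}
w^Q_t-\Delta w^Q=c^Qw^Q\quad\text{in }\Sigma(e)\times(0,\infty),\qquad w^Q=0\quad\text{on }\partial\Sigma(e)\times[0,\infty).
\end{equation}
The coefficient $c^Q$, together with a rate $\gamma(t)$, is defined as follows.
\begin{itemize}
\item In the weak case, $\gamma(t):=\gamma_0$ and
$c^Q(x,t):=\int_0^1f_u\big(t,|x|,su(Qx,t)+(1-s)u(Q\sigma_ex,t)\big)\,ds$.
\item In the strong case, $\gamma(t):=L(t)+4\lambda_1/|J|^2$, where $L(t)$ is the supremum over $r\in J$ of the Lipschitz constants of $f(t,r,\cdot)$ on $[-M_1,M_1]$. The function $L$ is bounded and lower semicontinuous. Where $w^Q\neq0$, the coefficient $c^Q$ is the difference quotient of $f$ determined by \eqref{lin}. Where $w^Q=0$, we set $c^Q:=-\gamma(t)\chi_{\{|x|\geq\rho\}}$.
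\end{itemize}
In both cases $\gamma$ is bounded and measurable, and $\inf\gamma>0$. By the hypotheses on $f$, there are a continuous function $\kappa$ on $\R^N$ and a constant $K>0$ such that, for all $Q$ and all $t>0$,
\begin{equation}\label{coeff}
|c^Q|\leq\kappa(x)\ \text{ in }\Sigma(e),\qquad|c^Q+\gamma|\leq K\ \text{ in }D,\qquad c^Q+\gamma\leq0\ \text{ in }\Sigma(e)\setminus D .
\end{equation}
In the strong case we also have
\begin{equation}\label{gap}
c^Q+\gamma\geq\frac{4\lambda_1}{|J|^2}\qquad\text{if }|x|\in J .
\end{equation}

\subsection{Regularity of solutions}

\begin{lemma}\label{lem:cpt}
The solution $u$ is uniformly continuous on $\overline\Sigma\times[1,\infty)$, and $\{u(\cdot,t):t\geq1\}$ is relatively compact in $C_0(\overline\Sigma)$.
\end{lemma}

\begin{proof}
By $(U_2)$, $(f_0)$, and $(f_1)'$, both $u$ and $u_t-\Delta u$ are bounded for bounded $x$, uniformly in $t$. The interior and boundary H\"older estimates for the heat equation \cite[Chapter VII]{L} then bound a H\"older norm of $u$ on $(\overline\Sigma\cap\{|x|\leq r\})\times[s,s+1]$, for each $r$, independently of $s\geq1$. Now use $(U_1)$ and the Arzel\`a--Ascoli theorem.
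\end{proof}

In particular, the limits in the definition of $\omega(u)$ are uniform. Moreover, by the lemma and $(U_1)$,
\begin{equation}\label{rot}
\sup_{t\geq1}\|u(Q\,\cdot,t)-u(\cdot,t)\|\to0\qquad\text{as }Q\to\id .
\end{equation}

\subsection{Estimates for linear equations}

We need the two classical maximum principles in the following form.

\begin{lemma}\label{lem:mp}
Let $\Omega\subset\R^N$ be a domain, $\tau\in\R$, and $Z:=\Omega\times(\tau,\infty)$.
\begin{enumerate}
\item[(i)] Let $c\in L^\infty_{\rm loc}(Z)$ and $y\in C(\overline Z)\cap H^1_{\rm loc}(Z)$ be bounded above. If $y_t-\Delta y\leq cy$ in $Z$ and $y\leq0$ on $\partial Z$, then $y\leq0$.
\item[(ii)] Let $\kappa\in C(\Omega)$ and $0\leq y\in C(Z)$. If $y_t-\Delta y\geq-\kappa y$ in $Z$ and $y$ vanishes at $(x_0,t_0)\in Z$, then $y\equiv0$ in $\Omega\times(\tau,t_0]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Multiplying $y$ by $\exp(-kt)$ with $k$ large, we may assume that $c\leq0$. For $\delta>0$, let $\eta:=y-\delta(1+|x|^2+2N(t-\tau))$. Then $\eta_t-\Delta\eta\leq cy$, and $\eta^+$ has compact support in $Z$. Testing with $\eta^+$ gives $\iint|\nabla\eta^+|^2\leq\iint cy\eta^+\leq0$. Hence $\eta\leq0$, and we let $\delta\to0$.

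(ii) On a subdomain where $\kappa\leq k$, the function $\exp(kt)y$ is a supersolution of the heat equation. By mollification it satisfies the mean value inequality on heat balls, and the usual argument \cite[Section 2.3.3]{E} applies.
\end{proof}

\begin{lemma}\label{lem:pos}
\begin{enumerate}
\item[(i)] If $(u_0)_e\geq0$, then $e\in\cM$. If also $(u_0)_e\not\equiv0$, then $u(\cdot,1)_e>0$.
\item[(ii)] If $e\in\cM$ and $z\in\omega(u)$, then $z_e\equiv0$ or $z_e>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w:=w^{\id}$. For (i), apply Lemma~\ref{lem:mp}(i) to $-w$, and then Lemma~\ref{lem:mp}(ii) to $w$.

For (ii), let $u(\cdot,t_n)\to z$. By Lemma~\ref{lem:cpt}, a subsequence of $u(\cdot,t_n+\cdot)$ converges locally uniformly in $\overline\Sigma\times\R$ to a function $v$ with $v(\cdot,t)\in\omega(u)$ for all $t$. Since $e\in\cM$, the function $W(\cdot,t):=v(\cdot,t)_e$ is nonnegative in $\Sigma(e)$. The inequality $w_t-\Delta w\geq-\kappa|w|$ passes to the limit and becomes $W_t-\Delta W\geq-\kappa W$. As $W(\cdot,0)=z_e$, Lemma~\ref{lem:mp}(ii) gives the claim.
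\end{proof}

The next function will absorb the zero-order term near $\partial\Sigma(e)$.

\begin{lemma}\label{lem:h}
There are a compact set $G\subset D$ and a function $h\in C^1(\R^N)$ such that
\[
1\leq h\leq2\qquad\text{and}\qquad-\Delta h=2K\chi_{D\setminus G}\qquad\text{in }\Sigma(e).
\]
\end{lemma}

\begin{proof}
Let $\Gamma(|x|)$ be the fundamental solution of $-\Delta$, so that $\Gamma'(r)=-c_Nr^{1-N}$. For a compact set $G\subset D$, the function
\[
h(x):=1+2K\int_{D\setminus G}\big(\Gamma(|x-y|)-\Gamma(|x-\sigma_ey|)\big)\,dy
\]
is $C^1$ and solves the equation. For $x\in\Sigma(e)$ and $y\in D$ we have $|x-y|\leq|x-\sigma_ey|\leq|x-y|+2\rho$, so the integrand lies between $0$ and $2c_N\rho|x-y|^{1-N}$. Hence $1\leq h\leq1+C|D\setminus G|^{1/N}$ with $C=C(N,K,\rho)$. It remains to choose $G$ with $|D\setminus G|$ small.
\end{proof}

\subsection{A geometric lemma}

\begin{lemma}\label{lem:geo}
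\begin{enumerate}
\item[(i)] If $e\in\cO$, $z\in\omega(u)$, and $z_e\equiv0$, then $z$ is radial.
\item[(ii)] Suppose that $\cO\neq\emptyset$ and that
\begin{equation}\label{closed}
e\in\overline\cO\ \text{ and }\ z_e>0\text{ for some }z\in\omega(u)\qquad\text{imply}\qquad e\in\cO .
\end{equation}
If $\omega(u)$ has a nonradial element, then $\cO=\{e\in\S:e\cdot p>0\}$ for some $p\in\S$, and every nonradial $z\in\omega(u)$ is strictly foliated Schwarz symmetric with respect to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $z\in\omega(u)$, consider the moment $m(z):=\int_\Sigma z(x)\,x\exp(-|x|)\,dx\in\R^N$. It satisfies
\[
m(z)\cdot e=\int_{\Sigma(e)}z_e(x)\,(x\cdot e)\exp(-|x|)\,dx .
\]
Thus, for $e\in\cM$, we have $m(z)\cdot e\geq0$, with equality if and only if $z_e\equiv0$. We also use that two distinct points $x,y$ with $|x|=|y|$ are exchanged by the reflection in the direction $(x-y)/|x-y|$.

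(i) The linear form $\xi\mapsto m(z)\cdot\xi$ is nonnegative near $e$ and vanishes at $e$, so $m(z)=0$. Hence $z=z\circ\sigma_{e'}$ for all $e'\in\cO$. Given $x\in\Sigma\setminus\{0\}$, choose $e'\in\cO$ with $x\cdot e'\neq0$, and put $y:=\sigma_{e'}x$. If $|\tilde x|=|x|$ and $\tilde x$ is close to $x$, then one of the vectors $\pm(\tilde x-y)/|\tilde x-y|$ lies in $\cO$, and so $z(\tilde x)=z(y)=z(x)$. Thus $z$ is locally constant, hence constant, on each sphere about the origin.

(ii) Let $\bar z\in\omega(u)$ be nonradial. By (i), $m(\bar z)\cdot e>0$ for all $e\in\cO$. Put $p:=m(\bar z)/|m(\bar z)|$ and $S_+:=\{e\in\S:e\cdot p>0\}$, so that $\cO\subset S_+$. If $e\in\overline\cO\cap S_+$, then $e\in\cM$ and $\bar z_e\not\equiv0$. Lemma~\ref{lem:pos}(ii) gives $\bar z_e>0$, and \eqref{closed} gives $e\in\cO$. So $\cO$ is nonempty, open, and closed in the connected set $S_+$. Therefore $\cO=S_+$ and $\overline{S_+}\subset\cM$.

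Now let $x\neq y$ be as in \eqref{fss}, and put $e:=(x-y)/|x-y|\in\overline{S_+}$. Then $x\in\Sigma(e)$, and $z(x)-z(y)=z_e(x)\geq0$ for all $z\in\omega(u)$. If $x\cdot p>y\cdot p$ and $z$ is nonradial, then $e\in\cO$, and $z_e(x)>0$ by (i) and Lemma~\ref{lem:pos}(ii).
\end{proof}

\section{Symmetry results}\label{sec:sym}

The following proposition provides both the start and the perturbation step, in both cases.

\begin{prop}\label{prop:key}
Fix $e\in\S$, and let $G$ be as in Lemma~\ref{lem:h}. Let $T\geq1$ and $Z:=\Sigma(e)\times(T,\infty)$. Suppose that $\psi\in C(\overline Z)\cap H^1_{\rm loc}(Z)$ is bounded and nonnegative, and that
\begin{enumerate}
\item[$(\psi_1)$] for some $\mu>0$ and all $Q$ near $\id$, we have $\psi_t-\Delta\psi\leq(c^Q+\gamma-\mu)\psi$ in $Z$;
\item[$(\psi_2)$] $\inf_{G\times[T,\infty)}\psi>0$;
\item[$(\psi_3)$] $\psi(x,t)\to0$, uniformly in $t$, as $x$ approaches $\partial\Sigma(e)$ or infinity.
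\end{enumerate}
If the closure of $\{u(\cdot,t):t\geq T\}$ in $C_0(\overline\Sigma)$ contains a function $z$ with $z_e>0$, then $e\in\cO$.
\end{prop}

\begin{proof}
By $(\psi_2)$, there is $A>0$ with $A\mu\psi\geq2K$ on $G\times[T,\infty)$. Set
\[
\varphi:=A\psi-h,
\]
with $h$ from Lemma~\ref{lem:h}. Then $\varphi\geq-2$. For $Q$ near $\id$, it follows from $(\psi_1)$ and \eqref{coeff} that
\begin{equation}\label{sub}
\varphi_t-\Delta\varphi-(c^Q+\gamma)\varphi\ \leq\ -A\mu\psi+\Delta h+(c^Q+\gamma)h\ \leq\ -2K\chi_G-2K\chi_{D\setminus G}+2K\chi_D\ =\ 0
\end{equation}
in all of $Z$.

By $(\psi_3)$, there is a compact set $F\subset\Sigma(e)$ such that $A\psi\leq\frac12$ for $x\notin F$. Since $\min_Fz_e>0$ and $\psi$ is bounded, there is $\delta>0$ with $\delta(A\psi-\frac12)\leq z_e$ in $\overline Z$. As $h\geq1$, this gives
\[
\delta\varphi\leq z_e-\frac\delta2\qquad\text{in }\overline Z .
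\]
Choose $\tau\geq T$ with $\|u(\cdot,\tau)-z\|<\delta/8$. By \eqref{rot}, for all $Q$ near $\id$ we have $\|u(Q\,\cdot,\tau)-z\|<\delta/4$. Hence $w^Q(\cdot,\tau)\geq z_e-\delta/2\geq\delta\varphi(\cdot,\tau)$.

By \eqref{sub}, the function $\Phi:=\delta\exp(-\int_\tau^t\gamma)\,\varphi$ satisfies $\Phi_t-\Delta\Phi\leq c^Q\Phi$. It lies below $w^Q$ at $t=\tau$, and it is negative on $\partial\Sigma(e)$, where $w^Q=0$. Lemma~\ref{lem:mp}(i), applied to $\Phi-w^Q$, yields
\[
w^Q\ \geq\ \Phi\ \geq\ -2\delta\exp\Big(-\int_\tau^t\gamma\Big)\qquad\text{in }\Sigma(e)\times[\tau,\infty).
\]
The right-hand side tends to $0$ as $t\to\infty$. By \eqref{limit}, $Qe\in\cM$ for all $Q$ near $\id$. Thus $e\in\cO$.
\end{proof}

It remains to find $\psi$. We use Kato's inequality: for $v$ with $v,\,Pv\in L^1_{\rm loc}$, one has $P(v^+)\leq\chi_{\{v>0\}}Pv$, where $P=-\Delta$ or $P=\partial_t-\Delta$.

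\subsection{Strong stability outside compact sets}

Here $\psi$ is a principal eigenfunction, and it is available in every direction.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Fix $e\in\S$. Let $B\subset D$ be the open ball of radius $|J|/2$ centered at $r_0e$, where $r_0$ is the midpoint of $J$. Its first Dirichlet eigenvalue is $\lambda_B=4\lambda_1/|J|^2$. Put $V:=\lambda_B\chi_B-K\chi_{D\setminus B}$. By \eqref{coeff} and \eqref{gap}, $V\leq c^Q+\gamma$ in $D$ for all $Q$ and $t$. Define
\[
-\mu:=\min\Big\{\int_D\big(|\nabla v|^2-Vv^2\big)\,dx\::\:v\in H^1_0(D),\ \int_Dv^2\,dx=1\Big\}.
\]
The set $D$ is a bounded connected Lipschitz domain and $V$ is bounded. So the minimizer $\psi$ is unique up to sign, can be taken positive in $D$, is continuous on $\overline D$, and vanishes on $\partial D$ \cite[Theorems 8.15, 8.29, and 8.38]{GT}. The first eigenfunction of $B$, extended by zero, gives the functional the value $0$. It is not a minimizer, because it vanishes in $D\setminus B$. Hence $\mu>0$.

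In $D$ we have $-\Delta\psi=(V-\mu)\psi$. Extend $\psi$ by zero. Applying Kato's inequality to $(\psi-s)^+$, which has compact support in $D$, and letting $s\downarrow0$, we get
\[
-\Delta\psi\leq(V-\mu)\chi_D\,\psi\leq(c^Q+\gamma-\mu)\psi\qquad\text{in }\Sigma(e).
\]
So the time-independent function $\psi$ satisfies $(\psi_1)$--$(\psi_3)$ with $T=1$, and Proposition~\ref{prop:key} applies to every $e\in\S$.

Taking $e=e_0$ and $z=u(\cdot,1)$, we obtain $e_0\in\cO$ from Lemma~\ref{lem:pos}(i). Taking $z\in\omega(u)$, we obtain \eqref{closed}. If all elements of $\omega(u)$ are radial, any $p$ will do. Otherwise Lemma~\ref{lem:geo}(ii) completes the proof.
\end{proof}

\subsection{Weak stability outside compact sets}

Here $\psi$ is supplied by the solution itself.

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
By Lemma~\ref{lem:pos}(i), $e_0\in\cM$; this is the only use of $(U_0)$. Suppose that $z_{e_0}\not\equiv0$ for all $z\in\omega(u)$, so that no element of $\omega(u)$ is radial. Let
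\[
\cP:=\{e\in\S\::\:z_e>0\text{ for all }z\in\omega(u)\}.
\]
By Lemmas~\ref{lem:pos}(ii) and~\ref{lem:geo}(i), we have $e_0\in\cP$ and $\cO\subset\cP$. We claim that
\begin{equation}\label{claim}
e\in\overline\cP\ \text{ and }\ z_e>0\text{ for some }z\in\omega(u)\qquad\text{imply}\qquad e\in\cO .
\end{equation}
The claim gives $e_0\in\cO$ and \eqref{closed}, so the theorem then follows from Lemma~\ref{lem:geo}(ii).

Fix $e$ and $z$ as in \eqref{claim}. By $(f_1)$, the functions $f_u(t,r,\cdot)$ are equicontinuous at each point, hence uniformly equicontinuous on $[-M_1,M_1]$. By \eqref{rot}, there is a neighborhood $\cN$ of $\id$ such that
\[
|c^{Q'}-c^Q|\leq\frac{\gamma_0}2\qquad\text{in }\Sigma(e)\times[1,\infty)\quad\text{for all }Q,Q'\in\cN .
\]
Since $e\in\overline\cP$, we can pick $Q'\in\cN$ with $Q'e\in\cP$. Set $\psi:=(w^{Q'})^+$. Kato's inequality gives
\[
\psi_t-\Delta\psi\leq c^{Q'}\psi\leq\Big(c^Q+\frac{\gamma_0}2\Big)\psi\qquad\text{for }t>1\text{ and }Q\in\cN,
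\]
which is $(\psi_1)$ with $\mu=\gamma_0/2$. Condition $(\psi_3)$ follows from $(U_1)$, the uniform continuity of $u$, and the boundary condition in \eqref{lin}. Finally, $(\psi_2)$ holds for large $T$. Otherwise, Lemma~\ref{lem:cpt} and \eqref{limit} would give $\tilde z\in\omega(u)$ and $x\in G$ with $\tilde z_{Q'e}(Q'x)\leq0$, contrary to $Q'e\in\cP$. As $z$ lies in the closure of $\{u(\cdot,t):t\geq T\}$ for every $T$, Proposition~\ref{prop:key} proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:open}]
By Lemma~\ref{lem:pos}(i), $U\subset\cO$. Fix $e_0\in U$. If no $z\in\omega(u)$ is radial, then $z_{e_0}\not\equiv0$ for all $z\in\omega(u)$ by Lemma~\ref{lem:geo}(i). The preceding proof then applies and gives the symmetry, together with $U\subset\cO=\{e\in\S:e\cdot p>0\}$.
\end{proof}

\section{Examples}\label{sec:ex}

Let $e_1:=(1,0,\ldots,0)$.

\subsection{The H\'enon-type problem}

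\begin{proof}[Proof of Theorem~\ref{thm:henon}]
Conditions $(f_0)$ and $(f_1)'$ are clear. Since $\alpha<\beta$, we have $f_u\to-\infty$ as $r\to\infty$, uniformly in $t$ and for bounded $u$. This gives $(f_2)'$. It also shows that $u(\cdot,t)_{e_1}$ solves a linear equation whose coefficient is locally bounded and bounded above. Hence $u(\cdot,1)_{e_1}>0$ by Lemma~\ref{lem:mp}.

To obtain decay, write $u_t-\Delta u=cu$ with $c=a|x|^\alpha|u|^{\nu-1}-b|x|^\beta$, and let $k>0$. If $|x_0|$ is large, then $c\leq-k$ in the unit ball about $x_0$. In this ball,
\[
Y(x,t):=M_1\Big(\exp(-kt)+|x-x_0|^2+\frac{2N}k\Big)
\]
satisfies $Y_t-\Delta Y\geq-kY\geq cY$, and $Y\geq|u|$ on the parabolic boundary. Lemma~\ref{lem:mp}(i) gives $|u(x_0,t)|\leq M_1(\exp(-k)+2N/k)$ for $t\geq1$. Since $k$ is arbitrary, $u(\cdot,1+\cdot)$ satisfies $(U_0)$--$(U_2)$, and Theorem~\ref{thm:strong} applies.
\end{proof}

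\subsection{The translation invariant problem}

\begin{proof}[Proof of Theorem~\ref{thm:transl}]
Conditions $(f_0)$, $(f_1)$, and $(f_2)$ hold. Let $y$ lie in the slab $\{|y_1|<1\}$. For $e$ near $e_1$, the hyperplane through $y$ with normal $e$ separates the two cones in the statement. So $u(y+\cdot,\cdot)$ satisfies $(U_0)'$ with $e_1\in U$. In particular, by Lemma~\ref{lem:pos}(i),
\[
z(x)\geq z(2\lambda-x_1,x')\qquad\text{for }z\in\omega(u),\ |\lambda|<1,\ x_1>\lambda .
\]
Suppose that some $z\in\omega(u)$ is radial about $y$. Taking $\lambda=y_1\mp s$ with $s>0$ small, we get $z(x)\geq z(x+2se_1)\geq z(x)$ for $x_1\geq y_1$. As $z$ decays, this forces $z\equiv0$, which is excluded. By Theorem~\ref{thm:open}, there is therefore $p_y$ with $p_y\cdot e_1>0$ such that $z(y+\cdot)$ is strictly foliated Schwarz symmetric with respect to $p_y$ for all $z\in\omega(u)$.

Each $z\in\omega(u)$ has a positive maximum or a negative minimum. A maximum point lies on all the rays $y+[0,\infty)p_y$, so its first coordinate is at least $1$. A minimum point lies on all the rays $y-[0,\infty)p_y$, so its first coordinate is at most $-1$. The axes $y+\R p_y$ cover the slab, so they cannot share two points. Hence they have exactly one common point $q$, and $|q_1|\geq1$.

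A hyperplane through $q$ that meets the slab contains an axis, so it is a symmetry hyperplane of every $z\in\omega(u)$. By continuity, the same holds for all hyperplanes through $q$. Thus every $z$ is radial about $q$.

If $q_1\geq1$, no $z$ has a negative minimum, so $z\geq0$. Given $x$, choose $y$ in the slab with $x\notin y-[0,\infty)p_y$. Then $z(x)>z(y-|x-y|p_y)\geq0$. The case $q_1\leq-1$ is symmetric.
\end{proof}

\end{document}
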